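\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[The aggregation equation with fractional dissipation]{The aggregation equation with fractional dissipation: global regularity, blowup and absence of a critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when dissipation of order $\gamma\in(0,2)$ prevents blowup in the equation $u_t+\Div(uv)=-(-\Delta)^{\gamma/2}u$, $v=-\nabla K*u$, in dimension $d\ge2$. For radial attractive potentials that vary regularly at the origin, all smooth nonnegative solutions are global if and only if $\int_0dr/(r^\gamma K'(r))=\infty$. No symmetry or smallness of the data is assumed. In particular there is no critical mass in the mass-critical case $K(x)\sim|x|^{2-\gamma}$, which includes $K(x)=|x|$ and $K(x)=-e^{-|x|}$ with $\gamma=1$. For these two potentials and for the critical power laws, a solution of mass $M$ is bounded by $CMe^{CM}t^{-d/\gamma}$. For the power laws the exponential dependence on $M$ cannot be improved.
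\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the dissipative aggregation equation
\begin{equation}\label{Agg}
u_t+\Div(uv)=-\Lambda^\gamma u,\quad v=-\nabla K*u,\quad u(0,\cdot)=u_0\ge0,
\end{equation}
in $\bR^d$, where $d\ge2$, $0<\gamma<2$ and $\Lambda^\gamma=(-\Delta)^{\gamma/2}$. It models a population whose members attract each other through the potential $K$ and disperse by L\'evy flights. The mass $M=\int u\,dx$ is conserved. Without dissipation, Bertozzi, Carrillo and Laurent \cite{BCL} showed under monotonicity assumptions on $K$ that bounded solutions are global exactly when the Osgood condition $\int_0dr/K'(r)=\infty$ holds. For unbounded data and for the concentration of mass, see \cite{BLR,Do,BGL}.

For $K(x)=-e^{-|x|}$, Li and Rodrigo \cite{LR1,LR2} proved that solutions of \eqref{Agg} can blow up if $\gamma<1$ and are global if $\gamma>1$. In the critical case $\gamma=1$ they obtained global solutions for small $M$. Further blowup results are in \cite{BKL,HR}. For $K(x)=|x|^\alpha$, the scaling that preserves mass leaves \eqref{Agg} invariant when $\alpha+\gamma=2$, which is called the fair competition regime. Lafleche and Salem \cite{LS} proved global existence for $\alpha+\gamma>2$ and blowup for $\alpha+\gamma<2$, in suitable ranges of the exponents. For $\alpha+\gamma=2$ they again needed $M$ to be small; see also \cite{Sa}. To our knowledge, the behavior of critical solutions of large mass has remained open in every dimension $d\ge2$. The known analogues point in opposite directions. With local diffusion there is a critical mass, such as the number $8\pi$ for the planar Keller--Segel system \cite{BDP,CCH}. On the circle with $\gamma=1$, where the equation reduces to one of Burgers type, Burczak and Granero-Belinch\'on \cite{BG} showed that there is none, contrary to a conjecture in \cite{BC}.

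We prove that there is no critical mass for any $d\ge2$ and $\gamma<2$, and we locate the actual border of blowup. It lies slightly on the supercritical side. For regularly varying potentials, all solutions are global if and only if
\begin{equation}\label{Osg}
\int_0\frac{dr}{r^\gamma K'(r)}=\infty,
\end{equation}
the integral being taken near $r=0$; see Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor1}. Putting $\gamma=0$ in \eqref{Osg} formally gives the condition of \cite{BCL}. For example, if $K'(r)=r^{1-\gamma}(-\log r)^p$ near the origin, then blowup occurs if and only if $p>1$. In the critical case we also prove decay at the rate of the linear equation, with a constant that is exponential in $M$, and we show that this dependence is sharp (Theorem \ref{thm3}).

Our starting point is an idea of Dong \cite{Do}, who extended the case $K(x)=|x|$ of \cite{BLR} to all power laws. He wrote the velocity of a radial measure in polar coordinates and showed that the resulting kernel is positive and monotone, with a known rate of decay. Hence the velocity increases when mass is moved inward (see also \cite{BGL}). Dong used this to bound the velocity from below and to force concentration. We use it mainly in the opposite direction, in two steps. First, the monotonicity of the kernel and Riesz's rearrangement inequality turn an upper bound for the mass in sets of given volume into an upper bound for the flux into a level set. Second, jumps remove the excess mass above that level at a rate of at least $cr^{-\gamma}$, where $r^d$ is proportional to the volume of the set. Balancing the two effects gives a barrier for the mass with derivative $\epsilon/(r^\gamma K'(r))$, and \eqref{Osg} says that this barrier can accommodate any total mass. The blowup result uses the lower bound for the same kernel.

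Several other ideas are borrowed. Comparison of mass concentration is used for Keller--Segel models in \cite{DN,KY} and for fractional diffusion in \cite{VV}. Our first-contact argument is modeled on the method of moduli of continuity \cite{KNV}, which gave a sharp integral criterion for the dissipative Burgers equation in \cite{DKSV}. Lemma \ref{lem2.6} is a nonlinear maximum principle in the spirit of \cite{CV}, and the use of truncated moments to prove blowup follows \cite{BKL}. For critical potentials and $\gamma\le1$, the H\"older estimates of Silvestre \cite{Si} for the dual equation suggest another route to regularity. The bounds on $v$ that they require are not implied by conservation of mass when $\gamma>1$ or when $K$ is supercritical.

It remains to set up notation. Let $B_r$ be the open ball of radius $r$ centered at $0$, let $\omega_d$ be the area of the unit sphere, and let $\langle x\rangle=(1+|x|^2)^{1/2}$. We have $\Lambda^\gamma=\lim_{\delta\to0}\Lambda^\gamma_\delta$, where
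$$
\Lambda_\delta^\gamma f(x)=c_{d,\gamma}\int_{|x-y|>\delta}\frac{f(x)-f(y)}{|x-y|^{d+\gamma}}\,dy .
$$
We fix the constants
$$
c_0=\frac{c_{d,\gamma}\omega_d}{2d},\qquad\beta=\frac\gamma2,\qquad\sigma=\frac14\min\{\gamma,2-\gamma\}.
$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$ and $\gamma$.

A \emph{gauge} is a locally Lipschitz function $\ell:(0,\infty)\to(0,\infty)$ with $|r\ell'|\le\sigma\ell$ a.e. To a gauge we associate $k(r)=r^{-\gamma}\ell(r)$, and we write $k(x)=k(|x|)$. Then
\begin{equation}\label{eqk}
(r/\rho)^{\gamma+\sigma}\le k(\rho)/k(r)\le(r/\rho)^{\gamma-\sigma}\quad\text{for }\rho\ge r .
\end{equation}
Thus $k$ is decreasing, and it is locally integrable in $\bR^d$ because $\gamma+\sigma<2$.

A potential $K\in W^{2,1}_{\rm loc}(\bR^d)\cap C^2(\bR^d\setminus\{0\})$ is \emph{admissible} if one of the following holds on $\{|x|\ge1\}$:
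\begin{itemize}
\item $\nabla K$ and $D^2K$ are bounded, in which case we set $\theta=0$;
\item $|x|^{1-\theta}D^2K$ is bounded for some $0<\theta<\min\{\gamma,1\}$.
\end{itemize}
Some restriction on growth is needed to define $v$, since the fractional heat kernel has no moment of order $\gamma$. The potential $-e^{-|x|}$ is admissible, and so is $|x|^{2-\gamma}$ if $\gamma>1/2$. For $\gamma\le1/2$ the latter has to be modified at infinity. Let $\cX$ be the space of smooth functions for which all the norms
$$
[f]_N=\sum_{j\le N}\big(\|\langle x\rangle^\theta D^jf\|_{L_1}+\|D^jf\|_{L_\infty}\big)
$$
are finite. A \emph{solution} on $[0,T)$ is a nonnegative function $u\in C([0,T);\cX)$, with $M>0$, that satisfies \eqref{Agg}.

\section{Global regularity when the Osgood integral diverges}

The result of this section requires only an upper bound for $\Delta K$. Neither $K$ nor $u_0$ has to be radial.

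\begin{theorem}[Global regularity]\label{thm1}
Let $K$ be admissible, and suppose that $\Delta K\le k+b$ a.e., where $b\ge0$ and the gauge $\ell$ satisfies
\begin{equation}\label{div}
\int_0^1\frac{dr}{r\ell(r)}=\infty .
\end{equation}
Then for every nonnegative $u_0\in\cX$, $u_0\not\equiv0$, equation \eqref{Agg} has a unique solution on $[0,\infty)$. It is bounded by a constant depending only on $d$, $\gamma$, $\ell$, $b$, $M$ and $\|u_0\|_{L_\infty}$.
\end{theorem}

The local theory is routine, and we postpone its proof to the end of the section.

\begin{lemma}\label{lem2.2}
Let $K$ be admissible and let $u_0\in\cX$ be nonnegative and nonzero. Then \eqref{Agg} has a unique maximal solution, defined on an interval $[0,T)$. It conserves mass and belongs to $C^1([0,T);L_1\cap L_\infty)$. If $T<\infty$, then $\sup_{t<T}\|u(t)\|_{L_\infty}=\infty$.
\end{lemma}

For a nonnegative $f\in L_1\cap L_\infty$, let $f^*$ be its symmetric decreasing rearrangement, taken right continuous in the radius. Define
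$$
m_f(r)=\sup_{|E|=|B_r|}\int_Ef\,dx=\int_{B_r}f^*\,dx .
$$
If $\tau=f^*(r)$, the supremum is attained by any set $E$ with
\begin{equation}\label{eqE}
\{f>\tau\}\subset E\subset\{f\ge\tau\},\qquad|E|=|B_r|,
\end{equation}
and the right derivative of $m_f$ at $r$ equals $d\tau|B_r|/r$. For a solution $u$ we write $m(t,r)=m_{u(t)}(r)$.

The kernel of the velocity in polar coordinates is
$$
\psi_r(\rho)=\frac1{|B_r|}\int_{B_r}k(x-\rho e_1)\,dx .
$$
Indeed, if $k=\Delta K$ with $K$ radial, then by the divergence theorem $r\psi_r(\rho)/d$ is the inward speed produced at radius $r$ by a unit mass spread over the sphere of radius $\rho$. For $K(x)=|x|^\alpha$ we have $\psi_r(\rho)=d\alpha r^{\alpha-2}\psi(\rho/r)$, where $\psi$ is the function of \cite[Lemma 4.4]{Do}. Part i) below is the form of that lemma that we need.

\begin{lemma}\label{lem2.3}
Let $\ell$ be a gauge and $r>0$.

i) The function $\psi_r$ is continuous and non-increasing, and
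$$
c\,k(\max\{r,\rho\})\le\psi_r(\rho)\le C\,k(\max\{r,\rho\}).
$$

ii) There is $C_0=C_0(d,\gamma)$ with the following property. Suppose that $0\le f\in L_1\cap L_\infty$ and that $m_f(\rho)\le\lambda(\rho/r)^\beta$ for all $\rho\ge r$. Then
\begin{align}
\frac1{|E|}\int_Ek*f\,dx&\le C_0\lambda k(r)\quad\text{whenever }|E|=|B_r|,\label{eqa}\\
\|k*f\|_{L_\infty}&\le C_0k(r)\big(\lambda+\|f\|_{L_\infty}|B_r|\big).\label{eqb}
\end{align}
\end{lemma}

\begin{proof}
i) Continuity follows from the local integrability of $k$. The function $k$ is a superposition of indicator functions of balls $B_s$, and $|B_r\cap(B_s+\rho e_1)|$ is non-increasing in $\rho$. Hence so is $\psi_r$. The bounds follow from \eqref{eqk} and the inequalities
$$
k(r+\rho)\le\psi_r(\rho)\le\psi_r(0)\le Ck(r),\qquad\psi_r(\rho)\le k(\rho/2)\quad\text{for }\rho\ge2r .
$$

ii) Let $g\ge0$ be continuous and non-increasing, with $g(\rho)\le Ck(\max\{r,\rho\})$. Since $m_f(\rho)\le\lambda\max\{1,\rho/r\}^\beta$ for all $\rho$, two integrations by parts give
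\begin{equation}\label{eqg}
\begin{split}
\int_{\bR^d}g(|y|)f^*(y)\,dy&=\int_0^\infty m_f\,d(-g)\\
&\le\lambda g(0)+\beta\lambda\int_r^\infty g(\rho)\Big(\frac\rho r\Big)^\beta\frac{d\rho}\rho\le C\lambda k(r).
\end{split}
\end{equation}
The last step uses \eqref{eqk} and $\gamma-\sigma-\beta\ge\gamma/4$.

Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} gives
$$
\int_Ek*f\,dx\le\int_{B_r}k*f^*\,dx=|B_r|\int_{\bR^d}\psi_r(|y|)f^*(y)\,dy .
$$
So \eqref{eqa} follows from \eqref{eqg} with $g=\psi_r$. For \eqref{eqb}, write $k\le k1_{B_r}+g$ with $g=\min\{k,k(r)\}$. The first term contributes at most $\|f\|_{L_\infty}|B_r|\psi_r(0)$. The second contributes at most $\int g(|y|)f^*(y)\,dy$ by the Hardy--Littlewood inequality, and \eqref{eqg} applies again.
\end{proof}

Next we estimate the rate at which mass enters a level set.

\begin{lemma}\label{lem2.4}
Let $u$ be a solution, fix $t$ and $r>0$, and let $\tau$ and $E$ be as in \eqref{eqE} for $f=u(t)$. Then, at time $t$,
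\begin{equation}\label{eqlev}
\int_Eu_t\,dx\le\tau\int_E\Delta K*u\,dx-c_0r^{-\gamma}\big(m(t,r)-\tau|B_r|\big).
\end{equation}
\end{lemma}

\begin{proof}
The field $(u-\tau)_+v$ belongs to $W^{1,1}(\bR^d)$. Since $\nabla u=0$ a.e. on $\{u=\tau\}$, its divergence equals $1_E\Div((u-\tau)v)$ a.e. This divergence has integral zero, so
$$
-\int_E\Div(uv)\,dx=-\tau\int_E\Div v\,dx=\tau\int_E\Delta K*u\,dx .
$$
In $\int_E\Lambda_\delta^\gamma u\,dx$ the integral over $E\times E$ vanishes by antisymmetry. As $u\le\tau$ on $E^c$, we obtain
$$
\int_E\Lambda^\gamma_\delta u\,dx\ge c_{d,\gamma}\int_E(u(x)-\tau)\int_{E^c}\frac{1_{|x-y|>\delta}}{|x-y|^{d+\gamma}}\,dy\,dx .
$$
Let $\delta\to0$. On the left $\Lambda^\gamma_\delta u\to\Lambda^\gamma u$ uniformly, and on the right the convergence is monotone. Among all sets $E$ of measure $|B_r|$, the integral $\int_{E^c}|x-y|^{-d-\gamma}\,dy$ is smallest for the ball centered at $x$ (cf.\ \cite[Lemma 6.1]{DPV}). It is therefore at least $\omega_dr^{-\gamma}/\gamma$. Since $c_{d,\gamma}\omega_d/\gamma\ge c_0$, this proves \eqref{eqlev}.
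\end{proof}

We now define the barriers. Put $\epsilon=\beta c_0/(12C_0)$, and for $a>0$ let
$$
\Phi_a(r)=\begin{cases}
\dfrac\epsilon{\beta\ell(a)}\Big(\dfrac ra\Big)^\beta&\text{for }r\le a,\\[3mm]
\dfrac\epsilon{\beta\ell(a)}+\epsilon\displaystyle\int_a^r\frac{ds}{s\ell(s)}&\text{for }r\ge a .
\end{cases}
$$
This function is increasing and $C^1$ on $(0,\infty)$, and
\begin{equation}\label{eqPhi}
r\Phi_a'(r)=\min\big\{\beta\Phi_a(r),\ \epsilon/\ell(r)\big\}.
\end{equation}
To check \eqref{eqPhi} for $r\le a$, note that $r^\beta\ell(r)$ is increasing because $\beta>\sigma$. For $r\ge a$, note that $\beta\Phi_a-\epsilon/\ell$ vanishes at $a$ and has derivative $\epsilon(\beta+r\ell'/\ell)/(r\ell)\ge0$. It follows from \eqref{eqPhi} that
\begin{equation}\label{eqgrow}
\Phi_a(\rho)\le\Phi_a(r)(\rho/r)^\beta\quad\text{for }\rho\ge r .
\end{equation}

In the next two lemmas we assume that $\Delta K\le k+b$, that $u$ is a solution, and that $m(t,\cdot)\le\Phi_a$ on $(0,\infty)$ at a given time $t$.

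\begin{lemma}\label{lem2.5}
Suppose that $m(t,r)=\Phi_a(r)$ and $bMr^\gamma\le c_0/4$. Then the set $E$ of Lemma \ref{lem2.4} satisfies
$$
\int_Eu_t(t,x)\,dx\le-\frac{c_0}4r^{-\gamma}\Phi_a(r).
$$
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_a(r)$. The right derivative of $m(t,\cdot)$ at $r$ is at most $\Phi_a'(r)$. Since $\beta<1$ and $d\ge2$, \eqref{eqPhi} yields
$$
\tau|B_r|\le\frac rd\,\Phi_a'(r)\le\min\Big\{\frac\Phi2,\frac\epsilon{\ell(r)}\Big\}.
$$
By \eqref{eqgrow} we may apply \eqref{eqa} with $\lambda=\Phi$. Hence
$$
\tau\int_E\Delta K*u\,dx\le\tau|B_r|\big(C_0\Phi k(r)+bM\big)\le\Big(C_0\epsilon+\frac{c_0}8\Big)r^{-\gamma}\Phi\le\frac{c_0}4r^{-\gamma}\Phi .
$$
Also $m(t,r)-\tau|B_r|\ge\Phi/2$. The claim now follows from \eqref{eqlev}.
\end{proof}

\begin{lemma}\label{lem2.6}
Suppose that $bMa^\gamma\le c_0/4$ and that
$$
H:=\|u(t)\|_{L_\infty}=u(t,x_0)\ge H_a:=2\Phi_a(a)/|B_a| .
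$$
Then $u_t(t,x_0)\le-\frac12c_0a^{-\gamma}H$.
\end{lemma}

\begin{proof}
The ratio $\Phi_a(r)/|B_r|$ tends to infinity as $r\to0$, so there is $r\le a$ with $H|B_r|=2\Phi_a(r)$. Keeping only the ball $|y-x_0|<r$ in the integral that defines $\Lambda^\gamma$, we get
$$
\Lambda^\gamma u(x_0)\ge c_{d,\gamma}r^{-d-\gamma}\big(H|B_r|-m(t,r)\big)\ge c_0r^{-\gamma}H .
$$
Since $r\le a$, we have $\beta\Phi_a(r)\le\epsilon/\ell(r)$. By \eqref{eqb} with $\lambda=\Phi_a(r)$,
$$
\Delta K*u(x_0)\le3C_0k(r)\Phi_a(r)+bM\le\Big(\frac{3C_0\epsilon}\beta+\frac{c_0}4\Big)r^{-\gamma}=\frac{c_0}2r^{-\gamma}.
$$
Finally $\nabla u(x_0)=0$, so at this point $u_t=H\,\Delta K*u-\Lambda^\gamma u\le-\frac12c_0r^{-\gamma}H$. As $r\le a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u$ be the maximal solution, defined on $[0,T)$. Choose $R>0$ so small that
$$
\|u_0\|_{L_\infty}|B_R|\le M,\qquad bMR^\gamma\le c_0/4 .
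$$
By \eqref{div} there is $a\in(0,R)$ with $\Phi_a(R)>M$. We claim that
\begin{equation}\label{eqclaim}
m(t,r)<\Phi_a(r)\quad\text{for all }t\in[0,T)\text{ and }r>0 .
\end{equation}
This is clear for $r\ge R$. It holds at $t=0$, because for $r\le R$ inequality \eqref{eqgrow} gives
$$
m(0,r)\le M(r/R)^d<\Phi_a(R)(r/R)^\beta\le\Phi_a(r).
$$
On any compact time interval it also holds for all small $r$, since $m(t,r)\le\|u(t)\|_{L_\infty}|B_r|$ and $\beta<d$.

The function $m$ is continuous in $(t,r)$. So if \eqref{eqclaim} fails, it fails at a first time $t>0$. At that time $m(t,\cdot)\le\Phi_a$, with equality at some $r\in(0,R)$. Let $E$ be the corresponding set in \eqref{eqE}. For $s<t$ we have
$$
\int_Eu(s,x)\,dx\le m(s,r)<\Phi_a(r)=\int_Eu(t,x)\,dx .
$$
Hence $\int_Eu_t(t,x)\,dx\ge0$, contrary to Lemma \ref{lem2.5}. This proves \eqref{eqclaim}.

Now let $H>\max\{\|u_0\|_{L_\infty},H_a\}$, and suppose that $\|u(t)\|_{L_\infty}$ reaches $H$ at a first time $t$. Since $u(t)$ vanishes at infinity, it attains its maximum at some point $x_0$, and $u_t(t,x_0)\ge0$. This contradicts Lemma \ref{lem2.6}. Therefore $u\le\max\{\|u_0\|_{L_\infty},H_a\}$, and $T=\infty$ by Lemma \ref{lem2.2}.
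\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2.2}]
In this proof the constants may depend on $K$. Using a cutoff, write $K=K_1+K_2$, where $K_1\in W^{2,1}$ has compact support, $D^2K_2$ is bounded, and $|\nabla K_2(x-y)-\nabla K_2(x)|\le C\langle y\rangle^\theta$. For $g\in\cX$ and $v=-\nabla K*g$ it follows that
\begin{equation}\label{eqv}
|v(x)|\le C[g]_0+C\langle x\rangle^\theta\Big|\int g\,dy\Big|,\qquad\|D^{j+1}v\|_{L_\infty}\le C_j[g]_j .
\end{equation}

Let $g\in C([0,T_0];\cX)$, and consider the linear equation
\begin{equation}\label{lin}
f_t+\Div(fv)+\Lambda^\gamma f=F .
\end{equation}
For $F=0$ and $f(0)\in\cX$ it is solved as follows. Let $L_t$ be the stable process with generator $-\Lambda^\gamma$, and let $X_t(x)=x+L_t+\int_0^tv(s,X_s(x))\,ds$. By \eqref{eqv}, $X_t$ is a diffeomorphism, and the derivatives of $X_t$ and $X_t^{-1}$ are bounded independently of the path of $L$. Moreover $\langle X_t(x)\rangle$ is bounded by a multiple of $\langle x\rangle+\sup_{s\le t}|L_s|$, and this supremum has a finite moment of order $\theta<\gamma$. Hence the expectation $f(t)$ of the push-forward of $f(0)$ by $X_t$ belongs to $C([0,T_0];\cX)$. It solves \eqref{lin} by It\^o's formula, and it has the sign and the mass of $f(0)$.

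For any solution $f\in C([0,T_0];\cX)$ of \eqref{lin} we have the maximum principle and Kato's inequality $|f|_t+\Div(|f|v)+\Lambda^\gamma|f|\le|F|$. Test the latter with $\langle x\rangle^\theta$, for which $\Lambda^\gamma\langle x\rangle^\theta$ is bounded. This gives
\begin{equation}\label{eq0}
[f(t)]_0\le[f(0)]_0+\int_0^t\big(C(1+[g]_0)[f]_0+[F]_0\big)\,ds .
\end{equation}
When $F=0$, we apply \eqref{eq0} to the derivatives of $f$ and use \eqref{eqv} to obtain
\begin{equation}\label{eqN}
[f(t)]_N\le C_N[f(0)]_N+C_N\int_0^t\Big([f]_N+\sum_{i=0}^N[g]_i[f]_{N-i}\Big)\,ds .
\end{equation}

Put $u^0=u_0$, and let $u^{n+1}$ solve \eqref{lin} with $g=u^n$, $F=0$ and initial value $u_0$. By \eqref{eq0}, the norms $[u^n]_0$ are uniformly bounded on an interval $[0,T_0]$ whose length depends only on $[u_0]_0$. For $N\ge1$, inequality \eqref{eqN} is linear in the norms of order $N$. By induction on $N$, each $[u^n]_N$ is then bounded on $[0,T_0]$ uniformly in $n$.

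The difference $u^{n+1}-u^n$ solves \eqref{lin} with $g=u^n$ and $F=\Div(u^n\nabla K*(u^n-u^{n-1}))$. Since $u^n-u^{n-1}$ has integral zero, \eqref{eqv} gives $[F]_0\le C[u^n]_1[u^n-u^{n-1}]_0$. By \eqref{eq0} and interpolation, $u^n$ converges in $C([0,T_0];\cX)$ to a solution. The same estimate proves uniqueness. The equation shows that $u_t$ is continuous with values in every $W^{N,1}$, hence in $L_1\cap L_\infty$.

Finally, $M_\theta=\int\langle x\rangle^\theta u\,dx$ satisfies $M_\theta'\le CM(1+\|u\|_{L_\infty}+M_\theta)$, by \eqref{eqv} and the boundedness of $\nabla\langle x\rangle^\theta$. So if $u$ is bounded on a finite interval $[0,T)$, then so is $[u]_0$, and the solution continues beyond $T$.
\end{proof}

\section{Blowup when the Osgood integral converges}

We now show that condition \eqref{div} cannot be weakened.

\begin{theorem}[Blowup]\label{thm2}
Let $K$ be radial and admissible, and suppose that $\Delta K\ge k-b$ a.e., where $b\ge0$ and
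$$
\int_0^1\frac{dr}{r\ell(r)}<\infty .
$$
Then for every $M>0$ there is $r_*>0$ with the following property. If $u_0\in C_c^\infty(B_{r_*})$ is radial and nonnegative with mass $M$, then the solution of \eqref{Agg} blows up in finite time.
\end{theorem}

\begin{corollary}[Osgood criterion]\label{cor1}
Let $K$ be radial and admissible. Suppose that $K'(r)>0$ for small $r$, and that $rK''(r)/K'(r)\to\alpha-1$ as $r\to0$ for some $\alpha>2-d$. Then all solutions of \eqref{Agg} are global if and only if \eqref{Osg} holds.
\end{corollary}

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Given a gauge $\ell$ and $R>0$, define
$$
\varphi(r)=\int_0^r\frac{\chi(s/R)}{sk(s)}\,ds,\quad h(r)=\frac1{k(\min\{r,R\})},\quad\Theta(r)=\int_r^\infty\frac{h(s)}{s^{1+\gamma}}\,ds .
$$
For a solution $u$, let
$$
I(t)=\int_{\bR^d}\varphi(|x|)u(t,x)\,dx,\qquad n(t,r)=\int_{B_r}u(t,x)\,dx .
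$$
Since $\varphi$ is non-decreasing,
\begin{equation}\label{eqIn}
I(t)\le\tfrac12M\varphi(R)\quad\text{implies}\quad n(t,R)\ge\tfrac12M .
\end{equation}

\begin{lemma}\label{lem3.3}
Let $K$ be radial and admissible, with $\Delta K\ge k-b$ for some gauge $\ell$. If $u_0$ is radial, then
$$
I'(t)\le C\int_{\bR^d}\Theta(|x|)u(t,x)\,dx+CbM^2h(R)-c\,n(t,R)^2 .
$$
\end{lemma}

\begin{proof}
We begin with the dissipation. Regard $\varphi$ as a function on $\bR^d$. By \eqref{eqk}, $h$ is non-decreasing, $h(2r)\le Ch(r)$, and
$$
|D^j\varphi(x)|\le Ch(|x|)|x|^{-j}\quad\text{a.e.},\qquad j=0,1,2 .
$$
Let $r=|x|>0$, and split the integral defining $\Lambda_\delta^\gamma\varphi(x)$ at $|x-y|=r/2$. By symmetry and the bound for $D^2\varphi$, the inner part is at most $Ch(r)r^{-\gamma}$ in absolute value. In the outer part $|\varphi(x)-\varphi(y)|\le Ch(|x-y|)$, so this part is at most $C\Theta(r/2)\le Ch(r)r^{-\gamma}+C\Theta(r)$. The monotonicity of $h$ gives $h(r)r^{-\gamma}\le\gamma\Theta(r)$. Thus $|\Lambda_\delta^\gamma\varphi(x)|\le C\Theta(|x|)$, uniformly in $\delta$. The operator $\Lambda_\delta^\gamma$ is symmetric, and $\Lambda_\delta^\gamma u\to\Lambda^\gamma u$ in $L_1$. Therefore
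$$
\Big|\int\varphi\,\Lambda^\gamma u\,dx\Big|\le C\int\Theta(|x|)u\,dx .
$$

By uniqueness $u(t)$ is radial, so $v=-w(|x|)x/|x|$ for a scalar function $w$. The divergence theorem and the lower bound in Lemma \ref{lem2.3} i) give
\begin{align*}
w(r)=\frac r{d|B_r|}\int_{B_r}\Delta K*u\,dx&\ge\frac rd\Big(\int\psi_r(|y|)u(t,y)\,dy-bM\Big)\\
&\ge c\,rk(r)n(t,r)-\frac{bMr}d .
\end{align*}
We have $rk(r)\varphi'(r)=\chi(r/R)$ and $0\le r\varphi'(r)\le Ch(R)$. Hence
$$
\int u\,v\cdot\nabla\varphi\,dx=-\int_0^\infty w\varphi'\,\partial_rn\,dr\le-c\int_0^Rn\,\partial_rn\,dr+CbM^2h(R).
$$
The last integral equals $n(t,R)^2/2$. Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $1/\ell(R)\le C\int_{R/2}^Rds/(s\ell(s))$, we have
$$
\Theta\le\Theta(0)=\int_0^R\frac{ds}{s\ell(s)}+\frac1{\gamma\ell(R)}\to0\quad\text{as }R\to0 .
$$
Also $h(R)\to0$, by \eqref{eqk}. By Lemma \ref{lem3.3} and \eqref{eqIn}, we can therefore fix $R$ so small that $I'(t)\le-cM^2$ whenever $I(t)\le M\varphi(R)/2$. Choose $r_*$ with $\varphi(r_*)<\varphi(R)/2$. Then $I(0)<M\varphi(R)/2$, and so $I(t)\le I(0)-cM^2t$ as long as the solution exists. Since $I\ge0$, the time of existence is finite.
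\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\ell_0(r)=r^{\gamma-1}K'(r)$, so that \eqref{Osg} reads $\int_0dr/(r\ell_0)=\infty$. As $r\to0$,
$$
\Delta K=(d+\alpha-2+o(1))\,r^{-\gamma}\ell_0(r),\qquad r\ell_0'/\ell_0\to\alpha+\gamma-2 .
$$
Away from the origin $\Delta K$ is bounded.

If $\alpha+\gamma=2$, then $\ell_0(\min\{r,r_1\})$ is a gauge for small $r_1$. A large multiple of it satisfies $\Delta K\le k+b$ for some $b$, and a small multiple satisfies $\Delta K\ge k-b$. So Theorem \ref{thm1} applies if \eqref{Osg} holds, and Theorem \ref{thm2} applies if it fails.

If $\alpha+\gamma>2$, then $\ell_0$ is bounded near $0$. Thus \eqref{Osg} holds, and Theorem \ref{thm1} applies with a constant gauge.

If $\alpha+\gamma<2$, then $\ell_0\ge r^{-s}$ near $0$ for some $s\in(0,\sigma)$. Thus \eqref{Osg} fails, and Theorem \ref{thm2} applies with a small multiple of $r^{-s}$ as the gauge.
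\end{proof}

\section{Decay and absence of a critical mass when $K(x)=|x|^{2-\gamma}$}

Theorem \ref{thm1} with a constant gauge already excludes a critical mass. In this section we show that the mass affects only the constant in the decay estimate. Part i) below covers $K(x)=|x|^{2-\gamma}$ with $1/2<\gamma<2$, where $A=(2-\gamma)(d-\gamma)$. It also covers $K(x)=-e^{-|x|}$ with $\gamma=1$, where $A=d-1$.

\begin{theorem}[Decay for every mass]\label{thm3}
i) Let $K$ be admissible, with $\Delta K\le A|x|^{-\gamma}$ for some $A\ge0$. Then every solution of \eqref{Agg} is global, and
\begin{equation}\label{decay}
\|u(t)\|_{L_\infty}\le CMe^{CAM}t^{-d/\gamma}\quad\text{for all }t>0 .
\end{equation}

ii) Let $K(x)=|x|^{2-\gamma}$ with $1/2<\gamma<2$. Let $Q(M)$ be the supremum of $M^{-1}t^{d/\gamma}\|u(t)\|_{L_\infty}$ over all $t>0$ and all solutions of mass $M$. Then
$$
e^{cM}\le Q(M)\le e^{CM}\quad\text{for all sufficiently large }M .
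$$
\end{theorem}

Without dissipation, suitable unbounded data create a Dirac mass at once \cite{BLR,Do}. With critical dissipation, a Dirac mass of any size can dissolve at once.

\begin{corollary}\label{cor2}
Let $K(x)=|x|^{2-\gamma}$ with $1\le\gamma<2$, and let $\mu_0$ be a nonnegative measure of finite mass $M>0$. Then \eqref{Agg} has a global distributional solution of mass $M$ that is weakly continuous on $[0,\infty)$, equals $\mu_0$ at $t=0$, and satisfies \eqref{decay}.
\end{corollary}

\begin{remark}
The constant $c_0$ tends to $0$ as $\gamma\to2$, and the last term in \eqref{eqlev} has no counterpart for the Laplacian. This is why the results are consistent with the critical mass of the Keller--Segel system. We do not claim uniqueness in Corollary \ref{cor2}.
\end{remark}

\subsection{Proof of Theorem \ref{thm3}}

i) The solution is global by Theorem \ref{thm1}. Replacing $A$ by $A+1/M$ changes only the constant in \eqref{decay}, so we may assume $AM\ge1$. Take $\ell\equiv A$ and $b=0$. Then $\Phi_a(r)=\Phi_1(r/a)$, and we let the barrier expand in time. Set
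$$
\kappa=\frac{\gamma c_0}{4d},\qquad R(t)=(R_0^\gamma+\kappa t)^{1/\gamma},\qquad a(t)=e^{-AM/\epsilon}R(t),
$$
so that $\Phi_{a(t)}(R(t))>M$. Choose $R_0>0$ so small that $\|u_0\|_{L_\infty}|B_{R_0}|\le M$ and $\|u_0\|_{L_\infty}<H_{a(0)}$.

We claim that $m(t,r)<\Phi_{a(t)}(r)$ for all $t$ and $r$. Otherwise, as in the proof of Theorem \ref{thm1}, there is a first time of contact $t>0$, at a radius $r<R(t)$. By \eqref{eqPhi}, the corresponding set $E$ satisfies
$$
\int_Eu_t\,dx\ge\partial_t\big(\Phi_{a(t)}(r)\big)=-\frac{\kappa\,r\Phi_{a(t)}'(r)}{\gamma R(t)^\gamma}\ge-\frac\kappa2r^{-\gamma}\Phi_{a(t)}(r).
$$
Since $\kappa/2<c_0/4$, this contradicts Lemma \ref{lem2.5}.

Next, $H_{a(t)}=2\epsilon/(\beta A|B_{a(t)}|)$. If $\|u(t)\|_{L_\infty}$ reached $H_{a(t)}$ at a first time $t$, then at a maximum point we would have
$$
u_t\ge\frac d{dt}H_{a(t)}=-\frac{d\kappa}{\gamma R(t)^\gamma}H_{a(t)}\ge-\frac{c_0}4a(t)^{-\gamma}H_{a(t)} .
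$$
This contradicts Lemma \ref{lem2.6}. Hence
$$
\|u(t)\|_{L_\infty}<H_{a(t)}\le CA^{-1}e^{dAM/\epsilon}(\kappa t)^{-d/\gamma},
$$
and \eqref{decay} follows because $A^{-1}\le M$.

ii) The upper bound follows from i). For the lower bound, let $q=1+\log_+Q(M)$. We apply Lemma \ref{lem3.3} with $\ell\equiv(2-\gamma)(d-\gamma)$, $b=0$ and $R=1$. In this case $\Theta(r)\le C(1+\log_+(1/r))$. Let $u$ be a radial solution of mass $M$ with $I(0)\le M\varphi(1)/4$.

For $0<t\le1$, put $\rho=e^{-q}t^{1/\gamma}$. Then $\|u(t)\|_{L_\infty}\rho^d\le M$, so
\begin{align*}
\int\log_+\frac1{|x|}\,u(t,x)\,dx&\le M\log\frac1\rho+\|u(t)\|_{L_\infty}\int_{B_\rho}\log\frac\rho{|x|}\,dx\\
&\le CM\Big(q+\log\frac1t\Big).
\end{align*}
Integrating the inequality of Lemma \ref{lem3.3} in time, we find $C_1=C_1(d,\gamma)$ such that
$$
I(t)\le\frac{M\varphi(1)}4+C_1Mt\Big(q+\log\frac1t\Big)-c\int_0^tn(s,1)^2\,ds .
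$$
Fix $\eta\in(0,1)$ with $C_1\eta(2+\log(1/\eta))\le\varphi(1)/4$, and let $t_1=\eta/q$. The function $t(q+\log(1/t))$ is increasing on $(0,1]$, and at $t_1$ it is at most $\eta(2+\log(1/\eta))$. Hence $I\le M\varphi(1)/2$ on $[0,t_1]$. By \eqref{eqIn}, $n(s,1)\ge M/2$ on this interval. It follows that
$$
0\le I(t_1)\le\frac{M\varphi(1)}2-\frac{c\eta M^2}{4q}.
$$
Thus $q\ge cM$ with a new constant $c$, which gives the lower bound for large $M$. \qed

\subsection{Proof of Corollary \ref{cor2}}

Let $u^j$ be solutions of mass $M$ whose initial values lie in $C_c^\infty$ and converge to $\mu_0$ against bounded continuous functions. For a smooth function $\zeta$ that is bounded together with its derivatives, the oddness of $\nabla K$ gives
\begin{equation}\label{weak}
\frac d{dt}\int\zeta u^j\,dx=-\int u^j\Lambda^\gamma\zeta\,dx-\frac12\iint\Gamma_\zeta(x,y)u^j(x)u^j(y)\,dx\,dy,
\end{equation}
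where $\Gamma_\zeta(x,y)=(\nabla\zeta(x)-\nabla\zeta(y))\cdot\nabla K(x-y)$. Since $1\le\gamma<2$, the function $\Gamma_\zeta$, extended by zero to the diagonal, is bounded and continuous. In particular the functions $t\mapsto\int\zeta u^j\,dx$ are Lipschitz, uniformly in $j$.

For $\zeta(x)=1-\chi(|x|/R)$, scaling shows that the right-hand side of \eqref{weak} is at most $C(M+M^2)R^{-\gamma}$. So the measures $u^j(t)\,dx$ are uniformly tight on bounded time intervals. By the theorems of Prokhorov and Arzel\`a--Ascoli, a subsequence converges for every $t$ to a weakly continuous curve of measures of mass $M$ that starts at $\mu_0$. The integrated form of \eqref{weak} and the bound \eqref{decay} pass to the limit. For $t>0$ the limit has a bounded density, so its velocity is bounded and the symmetrization in \eqref{weak} can be undone. The limit is therefore a distributional solution of \eqref{Agg}. \qed

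\end{document}
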